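\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathsf E}
\newcommand{\n}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\title{CONSERVATIVE PARTICLE SCHEMES WITH NONNEGATIVE BONDS FOR TRACTION AND NEUMANN PROBLEMS ON ARBITRARY POINT CLOUDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Particle discretizations of nonlocal models have had to choose between conservation and consistency, and they suffer from a further error at free surfaces. We prove that both defects can be removed by a choice of nonnegative bond stiffnesses and local load weights. The only assumption on the point cloud is that its fill distance is at most a fixed fraction of the horizon $\delta$. For bond-based peridynamics on a $C^2$ body in two or three dimensions, we obtain a network of central springs that conserves linear and angular momentum, reproduces the nonlocal operator on polynomials in the bulk, and passes the traction patch test exactly. It converges to classical elasticity as $O(\delta^2)$ in the discrete $L^2$ norm. For diffusion on a Lipschitz domain in any dimension $d\ge2$, we obtain a symmetric monotone scheme for the inhomogeneous Neumann problem that is exact on quadratics and converges as $O(\delta^2)$ in the maximum norm for solutions in $W^{3,p}$, $p>d$. No particles are placed outside the body.
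\end{abstract}

\section{Background}

Peridynamics \cite{Silling} describes a solid through bonds of length at most $\delta$. In computations the solid is usually a cloud of particles joined by springs \cite{SA}, with spacing $h$ proportional to $\delta$. This leads to two errors that do not disappear under refinement. Particles near the boundary lack some of their bonds, which causes the surface effect; see \cite{LB,MSL} for the corrections in use. In addition, a fixed number of neighbors does not integrate the kernel accurately. The standard scheme therefore fails to be asymptotically compatible in the sense of Tian and Du \cite{TD}: it need not approach the classical solution as $\delta\to0$ with $\delta/h$ fixed.

You, Lu, Trask and Yu \cite{YLTY} addressed the first error for diffusion. They proved $O(\delta^2)$ uniform convergence for a nonlocal flux condition on smooth convex planar domains. Their particle discretization and their treatment of corners were tested numerically, and they named higher dimensions and peridynamic tractions as the next goals. A collocation treatment of tractions followed in \cite{YYT}. Other continuum approaches include second-order Neumann models on smooth manifolds \cite{ZMS} and horizons that shrink at the boundary \cite{SD,HST}.

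The second error was addressed by Trask, You, Yu and Parks \cite{TYYP}, who impose polynomial moment conditions on the weights of each particle. The two ends of a bond then disagree on its stiffness, so momentum is not conserved. They describe this trade-off as characteristic of many meshfree methods. Convergence proofs are available for collocation on Cartesian grids \cite{LTTF}, and for the standard lattice scheme at fixed $\delta$ \cite{PSZ}. For local equations there are positive but nonsymmetric stencils \cite{Seibold,YT}. There are also conservative consistent operators defined by global algebraic problems \cite{CWHJ,TBP,SKHT}, for which \cite{SKHT} proves a first-order truncation bound and observes second-order convergence. We know of no theorem that provides a scheme meeting all of the following requirements.
\begin{enumerate}
\item Each pair of particles within distance $\delta$ has a single nonnegative stiffness, and no other pairs interact.
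\item The scheme is polynomially consistent in the bulk and passes the patch test up to the boundary.
\item It is stable and converges as $O(\delta^2)$ on every point cloud with $h\le\delta/K$, where $K$ is a constant.
\end{enumerate}

We prove that such schemes exist for the peridynamic traction problem (Theorems \ref{thm:patch} and \ref{thm:L2}) and for the Neumann diffusion problem on Lipschitz domains (Theorem \ref{thm:max}). On a quasi-uniform cloud with $\delta=Kh$, each particle has a bounded number of neighbors.

The method has three steps. We start from a continuum bond model that is exact at the boundary. We then move its bonds onto the particles, which creates a small error in the moments. Finally we show that this error satisfies the compatibility conditions for a local \emph{symmetric} correction, and that the correction is too small to destroy positivity.

Several ingredients are borrowed. The matrix formula in Lemma \ref{lem:moment} is the symmetric multiple-secant update of quasi-Newton methods \cite{Schnabel}. Cutting bonds at the boundary goes back to Shortley and Weller \cite{SW}, and treating bonds as line integrals to pass a patch test is familiar from atomistic coupling \cite{Shapeev}. Nonlocal operators defined as functions of a classical operator appear in \cite{ABC}, and the use of the wave equation to obtain finite range follows \cite{CGT,Bau}. The error estimates adapt Aubin--Nitsche duality and Stampacchia's truncation method.

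Section \ref{sec:schemes} introduces the schemes, and Section \ref{sec:quad} the symmetric quadrature. Sections \ref{sec:patch} and \ref{sec:L2} treat peridynamics, and Section \ref{sec:max} treats diffusion. Section \ref{sec:ext} extends the elastic result to other Poisson ratios, and Section \ref{sec:end} lists what remains open. Two auxiliary estimates are proved in the appendix.

\section{Particle Schemes for Traction and Flux Conditions}\label{sec:schemes}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected Lipschitz domain with outer normal $\n$. A point cloud is a finite set $X=\{x_i\}\subset\overline\Omega$, and its fill distance is $h=\max_{x\in\overline\Omega}\dist(x,X)$. No separation between particles is assumed. Assigning each point to a nearest particle splits $\overline\Omega$ into Borel sets $V_i$ with $|V_i|>0$. Put $\xi_{ij}=x_j-x_i$, and let $\mathcal P_N$ denote the polynomials of degree at most $N$. A \emph{network of horizon $\delta$} is a matrix satisfying
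\[
w_{ij}=w_{ji}\ge0,\qquad w_{ij}=0\quad\text{if }|\xi_{ij}|>\delta .
\]

For peridynamics we take $d\in\{2,3\}$ and $\Omega$ of class $C^2$. The kernel $J$ is even, has compact support in the open unit ball, satisfies $0\le J(\xi)\le C|\xi|^{-3}$, and is bounded below by a positive constant near the origin. This includes the usual microelastic kernel $c|\xi|^{-3}$ on a ball, as well as anisotropic kernels. With $J_\delta=\delta^{-d-4}J(\cdot/\delta)$, the peridynamic operator is
\begin{equation}\label{eq:PD}
-\int J_\delta(\xi)\,[(u(x+\xi)-u(x))\cdot\xi]\,\xi\,d\xi .
\end{equation}
Let $\E u$ be the symmetric gradient and $\CC=\frac12\int J(\xi)\xi^{\otimes4}d\xi$. This tensor is positive definite on symmetric matrices. The classical problem and its particle counterpart are
\begin{gather}
-\operatorname{div}(\CC\E u)=f\ \text{ in }\Omega,\qquad(\CC\E u)\n=g\ \text{ on }\partial\Omega,\label{eq:elast}\\
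-\sum_jw_{ij}\,[(U_j-U_i)\cdot\xi_{ij}]\,\xi_{ij}=\int_\Omega f\varphi_i\,dx+\int_{\partial\Omega}g\varphi_i\,dS.\label{eq:schemeE}
\end{gather}
The load weights $\varphi_i$ will be local, independent of the data, and exact on affine functions. Thus the loads have the correct resultant and moment. The internal forces are central, equal and opposite, so they conserve linear and angular momentum.

For diffusion we allow any $d\ge2$ and any Lipschitz $\Omega$. The two problems are
\begin{gather}
-\Delta u=f\ \text{ in }\Omega,\qquad\partial_\n u=g\ \text{ on }\partial\Omega,\label{eq:neu}\\
\sum_jw_{ij}(U_i-U_j)=\int_\Omega f\psi_i\,dx+\int_{\partial\Omega}g\psi_i\,dS,\label{eq:schemeD}
\end{gather}
where $\{\psi_i\}$ is a local partition of unity. Since $w_{ij}\ge0$, the left side obeys the discrete maximum principle.

Both schemes are associated with the form
\[
A(u,v)=\tfrac12\sum_{i,j}w_{ij}s_{ij}(u)s_{ij}(v),
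\]
where $s_{ij}(v)=(v_j-v_i)\cdot\xi_{ij}$ for vector fields and $s_{ij}(v)=v_j-v_i$ for scalar fields. We write $\mathcal R$ for the infinitesimal rigid motions in the vector case and for the constants in the scalar case. In the scalar case $\E$ means the gradient. Continuous functions are identified with their values on $X$ when they are inserted in $A$.

\emph{Rescaling.} The theorems are stated in the original variables. In the lemmas and proofs, lengths are measured in units of $\eps=\delta/M$, where $M$ is a large constant. We keep the names $\Omega$ and $h$ for the rescaled objects. The horizon is then $M$, and the hypothesis $h\le\delta/K$ with $K$ large says that the rescaled $h$ is small. Returning to the original variables multiplies volumes by $\eps^d$ and $A$ by $\eps^{d-2}$. We always take $\eps$ sufficiently small. The constants $c,C>0$ never depend on $\eps$ or on the cloud.

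\section{A Symmetric Meshfree Quadrature Rule}\label{sec:quad}

Fix a degree $N$. In this section the constants depend only on $N$ and the original domain.

Let $\{z_a\}$ be a maximal $1$-separated subset of $\overline\Omega$, with nearest-point cells $Q_a$. Since $\Omega$ is Lipschitz and connected, two of these points at distance at most $R$, where $R\ge1$, are joined by a chain of at most $CR$ of them with steps at most $3$. There are also balls $B(y_a,3c_0)\subset\Omega\cap B(z_a,\frac12)$ with $c_0>0$ fixed. We call
\[
Y_a=\{j:x_j\in B(y_a,c_0)\}
\]
the \emph{hub} of $a$. Let $\{\chi_a\}$ be a smooth nonnegative partition of unity on $\overline\Omega$, subordinate to the balls $B(z_a,2)$, with $|\nabla\chi_a|\le C$ and $\int_\Omega\chi_a\ge c$.

For small $h$, the cells $V_j$ with $j\in Y_a$ cover $B(y_a,c_0/2)$ and lie in $B(y_a,2c_0)$. Comparing a Riemann sum with its integral gives
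\begin{equation}\label{eq:norming}
\sum_{j\in Y_a}|V_j|\,q(x_j)^2\ge c\,\|q\|^2,\qquad \|q\|:=\sup_{B(z_a,10)}|q|,\quad q\in\mathcal P_{2N}.
\end{equation}
Take a basis $q_\beta$ that is orthonormal for this discrete inner product. Every linear functional $\Lambda$ on $\mathcal P_{2N}$ then has the representation
\begin{equation}\label{eq:repr}
\Lambda(q)=\sum_{j\in Y_a}c_jq(x_j),\qquad c_j=|V_j|\sum_\beta\Lambda(q_\beta)q_\beta(x_j),\qquad|c_j|\le C\|\Lambda\|\,|V_j|.
\end{equation}

Next let $\pi_i\ge0$ be Borel functions on $\overline\Omega$ with $\sum_i\pi_i=1$ and $\pi_i=1_{V_i}$ in $\Omega$. On $\partial\Omega$ we only require that $\pi_i(x)=0$ for $|x-x_i|>h'$, where $h\le h'\le1$. For $x\in Q_a$, represent the functional $q\mapsto q(x)-\sum_i\pi_i(x)q(x_i)$ by coefficients $c_i(x)$ as in \eqref{eq:repr}. Set
\[
\varphi_i=\pi_i+c_i,\qquad Pv=\sum_iv_i\varphi_i .
\]
Then $\varphi_i(x)=0$ for $|x-x_i|>2$, and
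\begin{equation}\label{eq:P}
Pq=q\quad(q\in\mathcal P_{2N}),\qquad
|\varphi_i-\pi_i|\le C|V_i|\cdot\begin{cases}h&\text{in }\Omega,\\h'&\text{on }\partial\Omega.\end{cases}
\end{equation}
In particular, the masses $m_i=\int_\Omega\varphi_i$ satisfy $\frac12|V_i|\le m_i\le2|V_i|$ for small $h$.

Let $\mu=dx+dS$ for peridynamics and $\mu=dx$ for diffusion, and put $\mu_i=\int\pi_i\,d\mu\ge|V_i|$. The $\mu_i$ of the particles in any unit ball sum to at most $C$. Call $(i,j)$ a \emph{spoke} if $j\in Y_a$ and $|x_i-z_a|\le5$ for some $a$, and define
\[
\Gamma_{ij}=\mu_i|V_j|\,1_{(i,j)\text{ spoke}}+\mu_j|V_i|\,1_{(j,i)\text{ spoke}}.
\]
Then $\Gamma_{ij}=0$ for $|\xi_{ij}|>6$, and $c\mu_i\le\sum_j\Gamma_{ij}\le C\mu_i$.

Fix $0\le k\le N$. We call an array $t=(t_i^\alpha)$, $k\le|\alpha|\le N$, \emph{balanced} if
\begin{equation}\label{eq:bal}
\sum_{i,\alpha}G_\alpha(x_i)\,t_i^\alpha=0
\quad\text{for every polynomial}\quad
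G(x,y)=\sum_{k\le|\alpha|\le N}G_\alpha(x)(y-x)^\alpha=-G(y,x).
\end{equation}
Such a $G$ has degree at most $N$ in each variable, so $G_\alpha\in\mathcal P_{2N}$. The moments $t_i^\alpha=\sum_j\zeta_{ij}\xi_{ij}^\alpha$ of a symmetric matrix are balanced, because $\sum_{i,j}\zeta_{ij}G(x_i,x_j)=0$. The next lemma is a quantitative converse.

\begin{lem}\label{lem:moment}
Let $R\ge1$. Suppose that $t$ is balanced, vanishes for $x_i\notin B(z_a,R)$, and satisfies $|t_i^\alpha|\le\theta\mu_i$. Then there is a symmetric matrix $\zeta$, involving only particles in $B(z_a,CR)$, with
\[
\sum_j\zeta_{ij}\xi_{ij}^\alpha=t_i^\alpha\quad(\text{all }i,\ k\le|\alpha|\le N),\qquad|\zeta_{ij}|\le C^R\theta\,\Gamma_{ij}.
\]
\end{lem}

\begin{proof}
\emph{Step 1: reduction to $k=0$.} Consider the finite-dimensional space of all antisymmetric $G$ of degree at most $N$ in each variable. The functional $G\mapsto\sum_i\sum_{|\alpha|\ge k}G_\alpha(x_i)t_i^\alpha$ has norm at most $CR^{d+2N}\theta$, in coordinates centered at $z_a$. By \eqref{eq:bal} it vanishes on the kernel of the fixed linear map $G\mapsto(G_\alpha)_{|\alpha|<k}$. It therefore equals $-\sum_{|\alpha|<k}\Lambda_\alpha(G_\alpha)$, for functionals $\Lambda_\alpha$ on $\mathcal P_{2N}$ obeying a bound of the same form. For $|\alpha|<k$, let $t_j^\alpha$ be the coefficients \eqref{eq:repr} of $\Lambda_\alpha$ on $Y_a$. The extended array is balanced with $k=0$. From now on we view $t_i$ as the functional on $\mathcal P_N$ with $t_i((\cdot-x_i)^\alpha)=t_i^\alpha$.

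\emph{Step 2: moving an array onto a hub.} Let $t$ be any array supported in $B(z_b,5)$ with $|t_i^\alpha|\le\theta\mu_i$; it need not be balanced. Take an orthonormal basis $q_\beta$ of $\mathcal P_N$ on $Y_b$. Put
\[
b_\beta(j)=|V_j|q_\beta(x_j)1_{Y_b}(j),\qquad S_{\beta\gamma}=\sum_it_i(q_\beta)q_\gamma(x_i),
\]
\[
\zeta_{ij}=\sum_\beta\big[t_i(q_\beta)b_\beta(j)+t_j(q_\beta)b_\beta(i)\big]-\tfrac12\sum_{\beta,\gamma}(S_{\beta\gamma}+S_{\gamma\beta})b_\beta(i)b_\gamma(j).
\]
This matrix is symmetric, $|\zeta_{ij}|\le C\theta\Gamma_{ij}$, and
\[
\sum_j\zeta_{ij}q_\gamma(x_j)=t_i(q_\gamma)+\tfrac12\sum_\beta(S_{\beta\gamma}-S_{\gamma\beta})b_\beta(i).
\]
So $t$ minus the moments of $\zeta$ is supported on $Y_b$ and bounded by $C\theta\mu_i$. If $t$ is balanced, this remainder is zero. Indeed, \eqref{eq:bal} with $G=q_\gamma(x)q_\beta(y)-q_\beta(x)q_\gamma(y)$ shows that $S$ is symmetric.

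\emph{Step 3: collecting the pieces.} Split $t$ according to the cells $Q_b$. This gives at most $CR^d$ pieces. By Step 2, move each piece along a chain of at most $CR$ hubs to $Y_a$. Each move multiplies the bound by a constant. The total remainder is supported on $Y_a$. It is balanced, since we have subtracted only moments of symmetric matrices. One more application of Step 2 removes it.
\end{proof}

The spokes alone already give stability. For $p\in\{1,2\}$ write $[v]_p^p=\sum_{i,j}\Gamma_{ij}|s_{ij}(v)|^p$.

\begin{lem}\label{lem:korn}
For every particle field $v$ there are $r_a\in\mathcal R$ such that, with $\tilde v=\sum_a\chi_ar_a$ and any $R\ge1$,
\begin{gather}
\sum_a\sum_{x_i\in B(z_a,R)}\mu_i|v_i-r_a(x_i)|^p\le C_R[v]_p^p,\label{eq:K1}\\
\|\E\tilde v\|_{L^p(\Omega)}+\|Pv-\tilde v\|_{L^p(\mu)}\le C[v]_p,\label{eq:K2}\\
\Big(\sum_i\mu_i|v_i|^p\Big)^{1/p}\le C\big(\|Pv\|_{L^p(\Omega)}+[v]_p\big).\label{eq:K3}
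\end{gather}
For scalar $v$, \eqref{eq:K2} also holds with $\sum_iv_i\pi_i$ in place of $Pv$. In both cases $[v]_p=0$ only for $v\in\mathcal R$.
\end{lem}

The proof is in Appendix \ref{app:korn}.

\section{Well-Posedness and the Traction Patch Test}\label{sec:patch}

We now consider peridynamics, with $k=3$ and a fixed $N\ge3$. Choose $M$ so that the rescaled kernel $M^{-d-4}J(\cdot/M)$ is supported in $B(0,M-1)$ and has a positive lower bound on $B(0,14)$. We again call it $J$. Constants may now depend on $J$ and $M$.

For $x_0,\xi\in\R^d$, the open segment from $x_0$ to $x_0+\xi$ meets $\Omega$ in a union of open segments $(x,y)$, oriented along $\xi$. We call these segments \emph{bonds}. A bond is \emph{whole} if $[x_0,x_0+\xi]\subset\Omega$, and \emph{cut} otherwise. Define a measure on $\overline\Omega\times\overline\Omega$ by
\begin{equation}\label{eq:omega}
\int\Phi\,d\omega=\iint J(\xi)\sum_{\text{bonds }(x,y)}\frac{|\xi|^3}{|y-x|^3}\,\Phi(x,y)\,dx_0\,d\xi .
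\end{equation}
Thus a bond that leaves the body is attached to the surface and stiffened. Since $J$ is even, $\omega$ is symmetric. Put $\nu=|y-x|^3\omega$ and $\Omega_s=\{x\in\Omega:\dist(x,\partial\Omega)<s\}$.

To localize, let $\vartheta_a(x,y)=\frac12(1_{Q_a}(x)+1_{Q_a}(y))$ and $\omega_a=\vartheta_a\omega$. For an affine field $\ell$ and a bounded Borel field $\phi$, set
\[
W_a(\ell,\phi)=-\int[(y-x)\cdot\E\ell\,(y-x)]\;(y-x)\cdot\phi(x)\,d\omega_a .
\]

\begin{lem}\label{lem:cut}
\begin{enumerate}
\item[(a)] The $x$-marginal of $\nu$ is at most $C\mu$. For $0<s\le1$, the cut bonds shorter than $s$ contribute at most $C(1_{\Omega_s}dx+s\,dS)$ to it.
\item[(b)] There are uniformly bounded, fully symmetric tensor fields $\CC_a$, supported in $B(z_a,M+1)$ and summing to $\CC$ in $\Omega$, such that
\begin{equation}\label{eq:Wa}
W_a(\ell,\phi)=\int_\Omega\CC_a\E\ell:\E\phi\qquad(\phi\in H^2(\Omega)).
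\end{equation}
For every bounded Borel $\phi$,
\begin{equation}\label{eq:trac}
\sum_aW_a(\ell,\phi)=\int_{\partial\Omega}(\CC\E\ell)\n\cdot\phi\,dS.
\end{equation}
\item[(c)] On pairs with $|x-y|\le7$ and $y\in\Omega\setminus\Omega_{c_0}$, we have $\omega\ge c\,d\mu(x)\,dy$. For $x\in\Omega$ the whole bonds suffice for this bound.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Up to a null set, a bond starts either at $x=x_0\in\Omega$ or at a boundary point $x=x_0+t\xi$ with $0<t<1$. In the second case the area formula gives $dx_0=|\xi\cdot\n(x)|\,dS(x)\,dt$. Since $|\xi|^3J$ is bounded, the first claim follows.

Now consider a cut bond shorter than $s$. If it starts in $\Omega$, it ends on $\partial\Omega$, so $x\in\Omega_s$. If it starts on $\partial\Omega$, there are two possibilities. Either $(1-t)|\xi|<s$, or it also ends on $\partial\Omega$, in which case $|\xi\cdot\n(x)|\le Cs|\xi|$ because the boundary is $C^2$. Each possibility contributes at most $Cs\,dS$.

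(b) Let $\phi$ be smooth. By symmetry we may replace $-\phi(x)$ by $\frac12(\phi(y)-\phi(x))$ in $W_a$. Write this difference as a line integral. The weight in \eqref{eq:omega} turns $(y-x)^{\otimes3}$ into $\xi^{\otimes3}$. Substituting $z=x_0+t\xi$ gives \eqref{eq:Wa} with
\[
\CC_a(z)=\frac12\int\!\!\int_0^1J(\xi)\,\xi^{\otimes4}\,\vartheta_a(x,y)\,dt\,d\xi,
\]
where $(x,y)$ is the bond through $z$ of the segment starting at $z-t\xi$. Smooth functions are dense in $H^2$, and $H^2\subset C(\overline\Omega)$ for $d\le3$, so \eqref{eq:Wa} extends to $H^2$. Summing over $a$ and using the divergence theorem gives \eqref{eq:trac} for smooth $\phi$. Both sides of \eqref{eq:trac} are finite measures acting on $\phi$, so it holds in general.

(c) The claim is clear if $B(y,8)\subset\Omega$. Otherwise, since $\eps$ is small, $\Omega$ is given in $B(y,20)$ by $F>0$, where $F(x)=x_d-\gamma(x_1,\dots,x_{d-1})$ and $|\nabla\gamma|\le c_0/100$. Since $F(y)\ge c_0$,
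\[
F(x+t(y-x))\ge(1-t)F(x)+tc_0/2\qquad(0\le t\le1).
\]
Hence $(x,y]\subset\Omega$. If $x\in\Omega$, the whole bonds have density $J(y-x)\ge c$. If $x\in\partial\Omega$, the same inequality gives $|e\cdot\n(x)|\ge c$, where $e=(y-x)/|y-x|$. Every segment ending at $y$ with $\xi=re$ and $|y-x|<r<2|y-x|$ produces the bond $(x,y)$. For these segments,
\[
d\xi=r^{d-1}|y-x|^{1-d}\,|e\cdot\n(x)|\,dr\,dS(x),
\]
and $|y-x|\ge c_0$. Integrating in $r$ gives the lower bound.
\end{proof}

We next move the bonds onto the particles. Very short cut bonds cannot be moved accurately. To absorb their error, we give a small share of the surface load to every particle in a thin layer. For a small $\lambda>0$ and $h\le\lambda^2$, define
\[
\pi_i(x)=(1-\sqrt\lambda)\,1_{V_i}(x)+\sqrt\lambda\,\frac{|V_i\cap B(x,2\lambda)|}{|\Omega\cap B(x,2\lambda)|}\qquad(x\in\partial\Omega).
\]
We may take $h'=3\lambda$. Let $\sigma_i=\int_{\partial\Omega}\pi_i\,dS$, so that $\mu_i=|V_i|+\sigma_i$. Every point of $\Omega_\lambda$ is within distance $2\lambda$ of a piece of $\partial\Omega$ of area at least $c\lambda^{d-1}$. Fubini's theorem therefore gives
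\begin{equation}\label{eq:share}
|V_i\cap\Omega_\lambda|\le C\sqrt\lambda\,\sigma_i .
\end{equation}

\begin{lem}\label{lem:round}
There are $\lambda>0$ and $R_0$ with the following property. For $h\le\lambda^2$ there are symmetric matrices $w^a$, involving only particles in $D_a=B(z_a,R_0)$, such that
\begin{equation}\label{eq:mom}
\sum_jw^a_{ij}\xi_{ij}^\alpha=\int\varphi_i(x)(y-x)^\alpha\,d\omega_a\quad(3\le|\alpha|\le N),\qquad\sum_j|w^a_{ij}|\le C\mu_i .
\end{equation}
Moreover, $w=\sum_aw^a$ is a network of horizon $M$, and $w_{ij}\ge c\Gamma_{ij}$.
\end{lem}

\begin{proof}
Until $\lambda$ is chosen, all constants are independent of it. Obtain $\omega^0\le\omega$ by discarding the cut bonds shorter than $\lambda$, and by replacing $J$ with $\min(J,\lambda^{-3})$ on whole bonds. Put
\[
w^{0,a}_{ij}=\int\pi_i(x)\pi_j(y)\,\vartheta_a\,d\omega^0 .
\]
These matrices are symmetric and nonnegative. They vanish for $|\xi_{ij}|>M$, and their row sums are at most $C\lambda^{-3}\mu_i$. For small $\lambda$, Lemma \ref{lem:cut}(c) gives
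\begin{equation}\label{eq:slack}
\sum_aw^{0,a}_{ij}\ge c\,\Gamma_{ij}.
\end{equation}

Let $t_i^\alpha$ be the integral in \eqref{eq:mom}. For $G$ as in \eqref{eq:bal}, polynomial reproduction gives
\[
\sum_{i,\alpha}G_\alpha(x_i)t_i^\alpha=\int G\,d\omega_a=0.
\]
The integral converges because $G=O(|y-x|^3)$. Thus $t$ is balanced. We claim that
\begin{equation}\label{eq:defect}
\Big|t_i^\alpha-\sum_jw^{0,a}_{ij}\xi_{ij}^\alpha\Big|\le C\sqrt\lambda\,\mu_i .
\end{equation}

First, replacing $\varphi_i$ by $\pi_i$ in $t_i^\alpha$ costs at most $C\lambda|V_i|$, by \eqref{eq:P}. Second, $J>\lambda^{-3}$ only where $|\xi|\le C\lambda$. By Lemma \ref{lem:cut}(a) and \eqref{eq:share}, replacing $\omega$ by $\omega^0$ therefore costs at most
\[
C\big(\lambda|V_i|+|V_i\cap\Omega_\lambda|+\lambda\sigma_i\big)\le C\sqrt\lambda\,\mu_i.
\]
It remains to replace $y-x$ by $\xi_{ij}$. With $\Delta=|x-x_i|+|y-x_j|$, we have
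\[
|\xi_{ij}^\alpha-(y-x)^\alpha|\le C\Delta(|y-x|+\Delta)^2 .
\]
On whole bonds $\Delta\le2h$, so their total cost is at most $C(h+h^3\lambda^{-3})|V_i|\le Ch|V_i|$. On the remaining cut bonds $\Delta\le6\lambda\le6|y-x|$, so the cost is at most $C\Delta/|y-x|$ per unit of $\nu$. We distinguish two cases.
\begin{itemize}
\item If $x\in\Omega$, the average of $\Delta$ with weights $\pi_j(y)$ is at most $2h+3\lambda^{3/2}$. These bonds cost at most $C\sqrt\lambda\,|V_i|$.
\item If $x\in\partial\Omega$, the bonds of length at least $\sqrt\lambda$ cost at most $C\sqrt\lambda\,\sigma_i$. So do the shorter ones, by Lemma \ref{lem:cut}(a) with $s=\sqrt\lambda$.
\end{itemize}
This proves \eqref{eq:defect}.

The difference in \eqref{eq:defect} is balanced and supported in $B(z_a,M+3)$. By Lemma \ref{lem:moment}, it consists of the moments of a symmetric matrix $\zeta^a$ with $|\zeta^a_{ij}|\le C\sqrt\lambda\,\Gamma_{ij}$. Put $w^a=w^{0,a}+\zeta^a$, and take $R_0\ge M+3$ large enough to contain its support. Each pair $(i,j)$ is affected by a bounded number of the $\zeta^a$. Now fix $\lambda$ so small that $\sum_a|\zeta^a_{ij}|$ is at most half the right side of \eqref{eq:slack}.
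\end{proof}

Write $A^a$ for the form with weights $w^a$, so that $A=\sum_aA^a$. By symmetry,
\[
A^a(u,v)=-\sum_iv_i\cdot\sum_jw^a_{ij}s_{ij}(u)\xi_{ij}.
\]
Hence \eqref{eq:mom} gives, for affine $\ell$ and all $u,v$,
\begin{equation}\label{eq:Aa}
A^a(\ell,v)=W_a(\ell,Pv),\qquad|A^a(u,v)|\le C\max_{x_i\in D_a}|u_i|\,\Big(\sum_{x_i\in D_a}\mu_i|v_i|^2\Big)^{1/2}.
\end{equation}
We can now state the first main result.

\begin{thm}\label{thm:patch}
Let $d\in\{2,3\}$, let $\Omega$ be a bounded connected $C^2$ domain, let $J$ be as in Section \ref{sec:schemes}, and let $N\ge3$. There are $K,\delta_0,C>0$, depending only on $\Omega,J,N$, such that the following holds for every $\delta\le\delta_0$ and every cloud with $h\le\delta/K$.

There exist a network $w$ of horizon $\delta$ and bounded functions $\varphi_i$ supported in $B(x_i,\delta)$. The $\varphi_i$ reproduce $\mathcal P_N$ on $\overline\Omega$, their masses satisfy $\frac12|V_i|\le m_i\le2|V_i|$, and:
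\begin{enumerate}
\item[(i)] If $\dist(x_i,\partial\Omega)>2\delta$, then
\[
\sum_jw_{ij}\xi_{ij}^\alpha=m_i\int J_\delta(\xi)\xi^\alpha d\xi\qquad(3\le|\alpha|\le N).
\]
Thus, on polynomials of degree at most $N-2$, the left side of \eqref{eq:schemeE} equals $m_i$ times the nonlocal operator \eqref{eq:PD} at $x_i$.
\item[(ii)] Every affine field $\ell$ satisfies \eqref{eq:schemeE} exactly, at every particle, with $f=0$ and $g=(\CC\E\ell)\n$.
\item[(iii)] For all $v$, $\min_{r\in\mathcal R}\sum_i|V_i||v_i-r(x_i)|^2\le CA(v,v)$. If $f\in L^2(\Omega)$ and $g\in L^2(\partial\Omega)$ have zero total force and moment, then \eqref{eq:schemeE} has a solution, unique up to a rigid motion.
\end{enumerate}
\end{thm}

\begin{proof}
Take $w$ from Lemma \ref{lem:round}. In case (i), all bonds starting in the support of $\varphi_i$ are whole. Summing \eqref{eq:mom} over $a$ gives the claim. Assertion (ii) follows from \eqref{eq:Aa} and \eqref{eq:trac}.

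For (iii), note that $A(v,v)\ge c[v]_2^2$. The classical Korn inequality, in the rescaled domain, gives $r\in\mathcal R$ with $\|\tilde v-r\|_{L^2}\le C\eps^{-1}\|\E\tilde v\|_{L^2}$. Apply \eqref{eq:K2} to $v$ and \eqref{eq:K3} to $v-r$, and return to the original variables. This proves the inequality, and shows that the kernel of $A$ is $\mathcal R$. The loads are orthogonal to $\mathcal R$ because $Pr=r$.
\end{proof}

\section{Convergence Rate in the $L^2$ Norm}\label{sec:L2}

Let $u\in H^2(\Omega)$ solve \eqref{eq:elast}, and write
\[
L_u(\phi)=\int_\Omega f\cdot\phi+\int_{\partial\Omega}g\cdot\phi,\qquad\tau_u(v)=A(u,v)-L_u(Pv).
\]
Extend $u$ to $H^2(\R^d)$ before rescaling. Let $\rho_a$ be the $L^2$ norm of $\nabla^2u$ on $B(z_a,R_0+4)$, and let $\rho(u)^2=\sum_a\rho_a^2$. Then
\begin{equation}\label{eq:rho}
\rho(u)\le C\eps^{2-d/2}\|u\|_{H^2},
\end{equation}
where the norm on the right is taken in the original domain. Choose affine fields $\ell_a$ such that $u-\ell_a$ is bounded by $C\rho_a$ in both $H^2$ and $L^\infty$ on $B(z_a,R_0+4)$. Since $P\ell_a=\ell_a$,
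\begin{equation}\label{eq:interp}
\|Pu-u\|_{L^2(\mu)}\le C\rho(u).
\end{equation}

\begin{lem}\label{lem:cons}
For all particle fields $v$ and all $u,u^*\in H^2(\Omega)$,
\begin{align}
|\tau_u(v)|&\le C\rho(u)A(v,v)^{1/2},\label{eq:cons1}\\
|\tau_u(u^*)-L_{u^*}(Pu-u)|&\le C\rho(u)\rho(u^*).\label{eq:cons2}
\end{align}
\end{lem}

\begin{proof}
Put $T_u(\phi)=\sum_aW_a(\ell_a,\phi)-L_u(\phi)$. If $\phi$ is supported in $Q_b$, then \eqref{eq:trac} gives
\[
T_u(\phi)=\sum_aW_a(\ell_a-\ell_b,\phi)+\int_{\partial\Omega}(\CC\E(\ell_b-u))\n\cdot\phi-\int_\Omega f\cdot\phi .
\]
Only boundedly many $a$ contribute, and for these $|\E(\ell_a-\ell_b)|\le C(\rho_a+\rho_b)$. Lemma \ref{lem:cut}(a) gives $|W_a(\ell,\phi)|\le C|\E\ell|\,\|\phi\|_{L^2(D_a,\mu)}$. By the trace inequality, the last two terms are at most $C\rho_b\|\phi\|_{L^2(\mu)}$. Splitting a general $\phi$ over the cells $Q_b$, we obtain
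\begin{equation}\label{eq:T1}
|T_u(\phi)|\le C\rho(u)\|\phi\|_{L^2(\mu)} .
\end{equation}
For smooth $\phi$, \eqref{eq:Wa} and Green's formula give
\begin{equation}\label{eq:T2}
|T_u(\phi)|=\Big|\sum_a\int_\Omega\CC_a\E(\ell_a-u):\E\phi\Big|\le C\rho(u)\|\E\phi\|_{L^2}.
\end{equation}
Take $r_a$ and $\tilde v$ from Lemma \ref{lem:korn}. Since $A^a$ vanishes on rigid motions, \eqref{eq:Aa} yields
\[
\tau_u(v)=\sum_aA^a(u-\ell_a,v-r_a)+T_u(Pv-\tilde v)+T_u(\tilde v).
\]
We bound the three terms by \eqref{eq:Aa}, \eqref{eq:T1} and \eqref{eq:T2}, respectively. Together with \eqref{eq:K1} and \eqref{eq:K2}, this proves \eqref{eq:cons1}.

For \eqref{eq:cons2}, let $\ell_a^*$ and $\rho_a^*$ be the corresponding objects for $u^*$. Expand about $\ell_a$ and $\ell_a^*$, using the symmetry of $A^a$ together with \eqref{eq:Aa} and \eqref{eq:Wa}:
\begin{align*}
A^a(u,u^*)&=W_a(\ell_a,Pu^*)+W_a(\ell_a^*,Pu)-W_a(\ell_a,\ell_a^*)+O(\rho_a\rho_a^*),\\
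\int_\Omega\CC_a\E u:\E u^*&=W_a(\ell_a,u^*)+W_a(\ell_a^*,u)-W_a(\ell_a,\ell_a^*)+O(\rho_a\rho_a^*).
\end{align*}
The left sides of the second line sum to $L_u(u^*)$. Subtract the two lines, sum over $a$, and use \eqref{eq:T1} and \eqref{eq:interp} for both fields. This gives
\[
A(u,u^*)-L_u(u^*)=L_u(Pu^*-u^*)+L_{u^*}(Pu-u)+O(\rho(u)\rho(u^*)),
\]
which is \eqref{eq:cons2}.
\end{proof}

We will use the standard regularity theorem for the traction problem on a $C^2$ domain \cite[Chapter 4]{McLean}. If $f\in L^2$ is orthogonal to $\mathcal R$ and $g=0$, then \eqref{eq:elast} has a solution with $\|u\|_{H^2}\le C\|f\|_{L^2}$.

\begin{thm}\label{thm:L2}
In the setting of Theorem \ref{thm:patch}, let $u\in H^2(\Omega)$ solve \eqref{eq:elast} and let $U$ solve \eqref{eq:schemeE}. The error $e_i=U_i-u(x_i)$ satisfies
\[
A(e,e)^{1/2}\le C\delta\|u\|_{H^2(\Omega)},\qquad
\min_{r\in\mathcal R}\Big(\sum_i|V_i||e_i-r(x_i)|^2\Big)^{1/2}\le C\delta^2\|u\|_{H^2(\Omega)},
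\]
where $C$ is independent of $\delta$ and of the cloud.
\end{thm}

\begin{proof}
We work in the rescaled variables. Since $A(e,v)=-\tau_u(v)$, \eqref{eq:cons1} gives $A(e,e)^{1/2}\le C\rho(u)$.

Subtract a rigid motion from $e$ so that $Pe\perp\mathcal R$ in $L^2(\Omega)$. Let $u^*$ solve \eqref{eq:elast} with body force $Pe$ and zero traction. After rescaling, the regularity theorem reads $\rho(u^*)\le C\|Pe\|_{L^2}$. By the symmetry of $A$,
\[
\|Pe\|_{L^2}^2=L_{u^*}(Pe)=A(u^*,e)-\tau_{u^*}(e)=-\tau_u(u^*)-\tau_{u^*}(e).
\]
The first term is at most $C\rho(u)\|Pe\|_{L^2}$, by \eqref{eq:cons2} and \eqref{eq:interp}. The second obeys the same bound, by \eqref{eq:cons1} and the energy estimate. Hence $\|Pe\|_{L^2}\le C\rho(u)$, and \eqref{eq:K3} gives $\sum_i|V_i||e_i|^2\le C\rho(u)^2$. Now use \eqref{eq:rho} and return to the original variables.
\end{proof}

\section{Convergence Rate in the $L^\infty$ Norm on Lipschitz Domains}\label{sec:max}

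We turn to diffusion. Here $k=1$, $N=2$, $\mu=dx$ and $\pi_i=1_{V_i}$. Let $\mathcal L\ge0$ be the Neumann Laplacian. We use two classical facts about it on a bounded connected Lipschitz domain.
\begin{itemize}
\item For $0<t\le1$, its heat kernel satisfies $ct^{-d/2}e^{-C|x-y|^2/t}\le p_t(x,y)\le Ct^{-d/2}$ \cite{GSC}.
\item The operator $\cos(t\sqrt{\mathcal L})$ enlarges supports by a distance of at most $|t|$ \cite{CGT,Sikora}.
\end{itemize}
In the rescaled domain, the first fact gives $p_1(x,y)\ge c$ for $|x-y|\le8$. It also gives $\|e^{-t\mathcal L}\|_{L^2\to L^\infty}\le C\max(t^{-d/4},1)$ for all $t>0$. Integrating this bound against $t^{d-1}e^{-t}$ shows that
\begin{equation}\label{eq:ultra}
\|(1+\mathcal L)^{-d}\|_{L^2\to L^\infty}\le C.
\end{equation}

\begin{lem}\label{lem:wave}
For large $M$ there are a symmetric kernel $H$ and a self-adjoint operator $\mathcal S$ on $L^2(\Omega)$ with the following properties.

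The kernel vanishes for $|x-y|>M/2$ and satisfies
\[
-Ce^{-cM^2}\le H\le C,\qquad H(x,y)\ge c\quad\text{for }|x-y|\le8,
\]
with constants independent of $M$. The operator maps into $H^1(\Omega)$, enlarges supports by at most $M/2$, and satisfies $\mathcal S1=1$. For $u\in H^1(\Omega)$ and $\phi\in L^2(\Omega)$,
\begin{equation}\label{eq:exact}
\frac12\iint H(x,y)(u(x)-u(y))(\phi(x)-\phi(y))\,dx\,dy=\int_\Omega\nabla u\cdot\nabla\mathcal S\phi .
\end{equation}
\end{lem}

\begin{proof}
Fix a smooth even function $\eta$ with $0\le\eta\le1$, equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. Put
\[
\gamma(s)=(4\pi)^{-1/2}e^{-s^2/4}\eta(s/M),\qquad F(r)=\int\gamma(s)\cos(sr)\,ds,\qquad\kappa=\frac12\int s^2\gamma(s)\,ds .
\]
For large $M$ we have $\frac12\le\kappa\le1$. Without the cutoff, $F(r)$ would equal $e^{-r^2}$. Integration by parts in the omitted tail gives
\[
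(1+r^2)^{2d}\,|F(r)-e^{-r^2}|\le Ce^{-cM^2}.
\]
By \eqref{eq:ultra} and its dual, $F(\sqrt{\mathcal L})-e^{-\mathcal L}$ has a kernel bounded by $Ce^{-cM^2}$. Let $H$ be the kernel of $\kappa^{-1}F(\sqrt{\mathcal L})$. Its bounds follow from those of $p_1$, and its support property follows from finite propagation.

Define
\[
\mathcal S=\kappa^{-1}\int\gamma(s)\int_0^{|s|}(|s|-t)\cos(t\sqrt{\mathcal L})\,dt\,ds .
\]
Then $\mathcal S1=1$, and $\mathcal S$ has the stated range of propagation. By the spectral theorem, $\mathcal{LS}=\kappa^{-1}(F(0)-F(\sqrt{\mathcal L}))$ is bounded, so $\mathcal S$ maps into the domain of $\mathcal L$. Since $F(\sqrt{\mathcal L})1=F(0)$, we have
\[
\mathcal{LS}\phi(x)=\int H(x,y)(\phi(x)-\phi(y))\,dy.
\]
Pairing with $u$ gives \eqref{eq:exact}.
\end{proof}

The kernel $H$ may have a small negative part. The same correction that repairs the quadrature error will remove it. Let $H_a=\vartheta_aH$, with $\vartheta_a$ as in Section \ref{sec:patch}. In this section $W_a(u,\phi)$ denotes the left side of \eqref{eq:exact} with $H_a$ in place of $H$.

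\begin{lem}\label{lem:roundD}
There are $M$ and $R_0$ with the following property. For small $h$ there are symmetric matrices $w^a$, involving only particles in $D_a=B(z_a,R_0)$, whose forms $A^a$ satisfy
\begin{equation}\label{eq:AaD}
A^a(q,v)=W_a(q,Pv)\quad(q\in\mathcal P_2),\qquad|w^a_{ij}|\le C|V_i||V_j| .
\end{equation}
Moreover, $w=\sum_aw^a$ is a network of horizon $M$, and $w_{ij}\ge c\Gamma_{ij}$.
\end{lem}

\begin{proof}
Until $M$ is chosen, all constants are independent of it. Define
\[
t_i(q)=\iint\varphi_i(x)H_a(x,y)(q(y)-q(x))\,dy\,dx,\qquad t_i^\alpha=t_i((\cdot-x_i)^\alpha)\quad(1\le|\alpha|\le2).
\]
The polynomials in \eqref{eq:bal} are spanned by those of the form $G=q'(x)q(y)-q(x)q'(y)$ with $q,q'\in\mathcal P_2$. For such $G$, the sum in \eqref{eq:bal} is
\[
\sum_i\big[q'(x_i)t_i(q)-q(x_i)t_i(q')\big]=\iint H_aG=0,
\]
by \eqref{eq:P}. So $t$ is balanced.

Put $w^{0,a}_{ij}=\int_{V_i}\int_{V_j}\max(H_a,0)$. Then $\sum_aw^{0,a}_{ij}\ge c\Gamma_{ij}$. In $t_i^\alpha$, replace in turn $\varphi_i$ by $1_{V_i}$, the kernel by its positive part, and $x,y$ by the nearest particles. This gives
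\[
\Big|t_i^\alpha-\sum_jw^{0,a}_{ij}\xi_{ij}^\alpha\Big|\le CM^{d+2}(e^{-cM^2}+h)|V_i| .
\]
Lemma \ref{lem:moment}, with $R=M$, provides a symmetric matrix $\zeta^a$ whose moments equal this difference. Each pair is affected by at most $CM^d$ of these matrices. Hence
\[
\sum_a|\zeta^a_{ij}|\le C^M(e^{-cM^2}+h)\,\Gamma_{ij}.
\]
Choose first $M$ large and then $h$ small, so that this is at most half the lower bound for $\sum_aw^{0,a}_{ij}$. Set $w^a=w^{0,a}+\zeta^a$, and take $R_0\ge M$ large enough to contain its support. Then $A^a(q,v)=-\sum_iv_it_i(q)=W_a(q,Pv)$.
\end{proof}

With $M$ fixed, positivity converts local residual bounds into a uniform error bound.

\begin{lem}\label{lem:stamp}
Let $d<p<\infty$ and $\rho_a\ge0$. Suppose that, for all $v$,
\begin{equation}\label{eq:res}
|A(e,v)|\le\sum_a\rho_a\min_{r\in\R}\sum_{x_i\in D_a}|V_i||v_i-r| .
\end{equation}
Then $\min_{r\in\R}\max_i|e_i-r|\le C\eps^{d/p-1}\big(\sum_a\rho_a^p\big)^{1/p}$.
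\end{lem}

The proof is in Appendix \ref{app:stamp}.

\begin{thm}\label{thm:max}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected Lipschitz domain. There are $K,\delta_0>0$, depending only on $\Omega$, such that the following holds for every $\delta\le\delta_0$ and every cloud with $h\le\delta/K$.

There exist a network $w$ of horizon $\delta$ and functions $\psi_i\in H^1(\Omega)$ supported in $B(x_i,\delta)$, with $\sum_i\psi_i=1$ and $\frac12|V_i|\le\int_\Omega\psi_i\le2|V_i|$, such that:
\begin{enumerate}
\item[(i)] Every $q\in\mathcal P_2$ satisfies \eqref{eq:schemeD} exactly, at every particle, with $f=-\Delta q$ and $g=\partial_\n q$.
\item[(ii)] If $f\in L^2(\Omega)$, $g\in L^2(\partial\Omega)$ and $\int f+\int g=0$, then \eqref{eq:schemeD} has a solution $U$, unique up to a constant.
\item[(iii)] If the weak solution of \eqref{eq:neu} lies in $W^{1+s,p}(\Omega)$, with $d<p<\infty$ and $0\le s\le2$, then
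\[
\min_{r\in\R}\max_i|U_i-u(x_i)-r|\le C\delta^s\|u\|_{W^{1+s,p}(\Omega)},\qquad C=C(\Omega,p,s).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Take $w$ from Lemma \ref{lem:roundD} and put $\psi_i=\mathcal S\varphi_i$. The stated properties of $\psi_i$ follow from Lemma \ref{lem:wave}; in particular $\int\psi_i=\int\varphi_i\,\mathcal S1=m_i$. By \eqref{eq:exact} and the weak form of \eqref{eq:neu}, the scheme reads
\begin{equation}\label{eq:weakD}
A(U,v)=\int_\Omega\nabla u\cdot\nabla\mathcal SPv=\sum_aW_a(u,Pv).
\end{equation}
Thus (i) follows from \eqref{eq:AaD}. Assertion (ii) holds because the kernel of $A$ consists of the constants, by Lemma \ref{lem:korn}, and the loads sum to zero.

For (iii), let $e=U-u$. For any $q_a\in\mathcal P_2$ and $r_a\in\R$, \eqref{eq:AaD} and \eqref{eq:weakD} give
\[
A(e,v)=\sum_a\big[W_a(u-q_a,P(v-r_a))-A^a(u-q_a,v-r_a)\big].
\]
So \eqref{eq:res} holds with $\rho_a=C\inf_{q\in\mathcal P_2}\|u-q\|_{L^\infty(D_a\cap\Omega)}$. Let $s\in\{0,1,2\}$ and extend $u$ to $W^{1+s,p}(\R^d)$. The Bramble--Hilbert lemma and the Sobolev embedding on the balls $D_a$ give
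\[
\Big(\sum_a\rho_a^p\Big)^{1/p}\le C\eps^{1+s-d/p}\|u\|_{W^{1+s,p}},
\]
with the norm taken in the original domain. Lemma \ref{lem:stamp} now proves (iii) for these $s$. Equation \eqref{eq:weakD} defines $e$, modulo constants, as a linear function of any $u\in W^{1,p}$. Real interpolation therefore gives the remaining values of $s$.
\end{proof}

The case $s=2$ is the second-order uniform estimate. Smaller values of $s$ apply to solutions with corner singularities.

\section{Extension: Other Poisson Ratios}\label{sec:ext}

For radial $J$, the tensor $\CC$ is isotropic with equal Lam\'e constants. A larger first Lam\'e constant is obtained by adding a dilatation energy, as in state-based peridynamics. For $\kappa\ge0$ put
\[
\Theta_a(\phi)=\int_{\partial\Omega}\chi_a\,\phi\cdot\n\,dS-\int_\Omega\nabla\chi_a\cdot\phi\,dx,
\]
and add $\kappa\,\Theta_a(Pu)\Theta_a(Pv)/\int_\Omega\chi_a$ to $A^a(u,v)$. This term is symmetric and positive semidefinite. It vanishes on rigid motions and couples only particles within the horizon.

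Correspondingly, add $\kappa\,(\operatorname{div}\ell)\,\Theta_a(\phi)$ to $W_a(\ell,\phi)$, and add $\kappa\chi_aI\otimes I$ to $\CC_a$. We have $\Theta_a(\phi)=\int\chi_a\operatorname{div}\phi$ for $\phi\in H^1$, and $\sum_a\Theta_a(\phi)=\int_{\partial\Omega}\phi\cdot\n$. Hence \eqref{eq:Wa}, \eqref{eq:trac}, \eqref{eq:Aa} and the bound on $W_a$ persist, with $\CC+\kappa I\otimes I$ in place of $\CC$.

Together with $A(v,v)\ge c[v]_2^2$, these are the only properties used in Theorem \ref{thm:patch}(ii),(iii) and Theorem \ref{thm:L2}. Those conclusions therefore hold for every isotropic material whose first Lam\'e constant is at least its shear modulus. The constants then depend on $\kappa$.

\section{Conclusion and Future Work}\label{sec:end}

Conservation, polynomial consistency and nonnegative bond stiffness are compatible on every sufficiently dense point cloud, at a fixed ratio of horizon to fill distance. They remain compatible at a traction or flux boundary, and the resulting schemes converge at second order. The obstruction to symmetric weights is the finite family of local conditions \eqref{eq:bal}. Choosing masses and loads that reproduce polynomials satisfies all of them at once.

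The results have limits. The proofs give no practical value of $K$, and we report no computations. Since \eqref{eq:mom} is linear in the weights, a linear program can test smaller ratios on a given cloud. The elastic estimate is in $L^2$ and needs a $C^2$ boundary; the corresponding statements in the maximum norm, and at edges or cracks, are not proved here. The diffusion scheme is built from the kernel of Lemma \ref{lem:wave} rather than from a prescribed one. Finally, we have treated the classical limit along any path with $h\le\delta/K$, but not the limit $h\to0$ at fixed $\delta$.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:korn}}\label{app:korn}

Fix $a$. Let $\langle\cdot\rangle$ denote the average over $j\in Y_a$ with weights proportional to $|V_j|$, and set
\[
\mathcal E_a=\sum_{|x_i-z_a|\le5}\mu_i\langle|s_{ij}(v)|^p\rangle.
\]
Then $\sum_a\mathcal E_a\le C[v]_p^p$. We first find $r_a\in\mathcal R$ with
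\begin{equation}\label{eq:loc}
\sum_{|x_i-z_a|\le5}\mu_i|v_i-r_a(x_i)|^p\le C\mathcal E_a .
\end{equation}
In the scalar case, take $r_a=\langle v_j\rangle$ and use Jensen's inequality.

In the vector case, choose the origin so that $\langle x_j\rangle=0$. By \eqref{eq:norming}, $\Sigma=\langle x_j\otimes x_j\rangle\ge cI$. Expanding $s_{ij}(v)$ gives
\[
\langle s_{ij}(v)x_j\rangle=\langle(v_j\cdot x_j)x_j\rangle-\langle(v_j\cdot x_i)x_j\rangle-\Sigma v_i .
\]
Hence $v_i=\ell(x_i)-\Sigma^{-1}\langle s_{ij}(v)x_j\rangle$ for an affine field $\ell$, and \eqref{eq:loc} holds with $\ell$ in place of $r_a$. For $i,j\in Y_a$,
\[
\xi_{ij}\cdot\E\ell\,\xi_{ij}=s_{ij}(v)-s_{ij}(v-\ell).
\]
Apply \eqref{eq:norming} in each variable. For $p=1$, use the $\ell^1$ version obtained by dividing \eqref{eq:norming} by $\|q\|$. We get $|\E\ell|^p\le C\mathcal E_a$. The rigid part of $\ell$ therefore satisfies \eqref{eq:loc}.

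If $|z_a-z_b|\le3$, both versions of \eqref{eq:loc} cover $Y_b$. Hence $\|r_a-r_b\|^p\le C(\mathcal E_a+\mathcal E_b)$. Summing along chains gives \eqref{eq:K1}. It also shows that $[v]_p=0$ forces all the $r_a$ to coincide, so that $v\in\mathcal R$.

On $Q_b$ we have $Pv-r_b=P(v-r_b)$. Jensen's inequality for the weights $\pi_i$, together with \eqref{eq:P}, gives
\[
\|Pv-r_b\|_{L^p(Q_b,\mu)}^p\le C\mathcal E_b.
\]
For scalar $v$, the same bound holds for $\sum_iv_i\pi_i$. On $Q_b$ we also have $\tilde v-r_b=\sum_a\chi_a(r_a-r_b)$, and $\E\tilde v$ is the symmetric part of $\sum_a(r_a-r_b)\otimes\nabla\chi_a$. This proves \eqref{eq:K2}. Finally, $Q_b$ contains a ball of radius $c_0$. Thus $\|r_b\|^p\le C(\|Pv\|_{L^p(Q_b)}^p+\mathcal E_b)$, and \eqref{eq:loc} gives \eqref{eq:K3}. \qed

\subsection{Proof of Lemma \ref{lem:stamp}}\label{app:stamp}

Regard particle fields as functions that are constant on each $V_i$, and let $\rho=(\sum_a\rho_a^p)^{1/p}$. Subtract a median from $e$. For $t\ge0$ put
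\[
v=(e-t)_+,\qquad Z_t=\{e>t\},\qquad y(t)=\int_\Omega v.
\]
Then $|Z_t|\le|\Omega|/2$, and $y'=-|Z_t|$ almost everywhere.

Since $w_{ij}\ge0$, we have $c[v]_2^2\le A(v,v)\le A(e,v)$. In \eqref{eq:res}, take $r$ to be the weighted mean of $v$ over the particles in $D_a$. Only pairs with an endpoint in $Z_t$ contribute to the oscillation of $v$. The Cauchy--Schwarz inequality therefore gives
\[
A(e,v)\le C\sum_a\rho_a\Big(\sum_{x_i\in D_a,\ e_i>t}|V_i|\Big)^{1/2}\Big(\sum_{x_i,x_j\in D_a}|V_i||V_j||v_i-v_j|^2\Big)^{1/2}.
\]
The first bracket is bounded, and its sum over $a$ is at most $C|Z_t|$. By \eqref{eq:K1}, the sum over $a$ of the second bracket is at most $C[v]_2^2$. H\"older's inequality gives $[v]_2\le C\rho|Z_t|^{1/2-1/p}$. Consequently
\[
[v]_1\le C|Z_t|^{1/2}[v]_2\le C\rho|Z_t|^{1-1/p}.
\]

Apply Lemma \ref{lem:korn} with exponent $1$ and the scale-invariant Sobolev--Poincar\'e inequality. There is a constant $\bar v$ with
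\[
\|v-\tilde v\|_{L^1}+\|\tilde v-\bar v\|_{L^{d/(d-1)}}\le C[v]_1 .
\]
Since $v$ vanishes on at least half of $\Omega$, and $|\Omega|\ge1$ in the rescaled variables, we have $|\bar v|\le C|\Omega|^{1/d-1}[v]_1$. Integrating over $Z_t$ gives
\begin{equation}\label{eq:level}
y(t)\le C(1+|Z_t|^{1/d})[v]_1\le C\rho\,(1+|Z_t|^{1/d})\,|Z_t|^{1-1/p}.
\end{equation}

Let $\beta=1/d-1/p>0$, and let $t_1$ be the first level with $|Z_{t_1}|\le1$. If $\rho=0$ the lemma is immediate, so assume $\rho>0$. For $t<t_1$, \eqref{eq:level} gives $y\le C\rho(-y')^{1+\beta}$, that is,
\[
\big(y^{\beta/(1+\beta)}\big)'\le-c\rho^{-1/(1+\beta)}.
\]
Since $y(0)\le C\rho|\Omega|^{1+\beta}$, it follows that $t_1\le C\rho|\Omega|^\beta\le C\rho\,\eps^{d/p-1}$. Also $y(t_1)\le C\rho$, by \eqref{eq:level}.

Finally, test \eqref{eq:res} with the indicator of particle $i$, taking $r=0$. Since $w_{ij}\le C|V_i||V_j|$,
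\[
(e_i-t_1)\sum_jw_{ij}\le\sum_jw_{ij}(e_j-t_1)_++C\rho|V_i|\le C|V_i|\,(y(t_1)+\rho).
\]
As $\sum_jw_{ij}\ge c|V_i|$, we conclude that $e_i\le t_1+C\rho$. The same argument applies to $-e$. \qed

\end{document}
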